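\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}

\title{Exact mixing rates for Markov chains in random environments\\ under a logarithmic drift condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov chains in strongly mixing random environments under drift and small set conditions with random coefficients. Lovas and Truquet bounded their coupling and mixing rates assuming that the expected products of the drift coefficients are summable. We remove this assumption and require only a negative logarithmic drift and uniformly integrable logarithms of the coefficients. The rate is an explicit function of the mixing rate of the environment and of the tails of the two coefficients. We prove that it is optimal, up to constants, for every mixing rate and all tails, both among stationary environments and among general ones. Applications to autoregressive models and to stochastic gradient Langevin dynamics are given.
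\end{abstract}

\section{Introduction}

A Markov chain in a random environment (MCRE) is a process $X$ which, given an exogenous process $Y$, is a Markov chain whose transition at time $t$ is selected by $Y_t$. Autoregressions with covariates, queues with dependent inputs and stochastic gradient algorithms run on a data stream are of this type. Many limit theorems become available for such models once the pair $(X,Y)$ is known to inherit strong mixing from $Y$ at a given rate.

On unbounded state spaces one usually assumes a minorization condition and a drift inequality $Q(y)V\le\ga(y)V+K(y)$. Lovas and R\'asonyi \cite{LR} and Lovas \cite{L} obtained rates under long-term contractivity, that is, exponential decay of $\E[K(Y_0)\ga(Y_1)\cdots\ga(Y_\ell)]$. Lovas and Truquet \cite{LT} relaxed exponential decay to summability. Their bound is at best of order $n^{-a}\log^an$ for environments mixing at rate $n^{-a}$, and $e^{-c\sqrt n}$ for geometrically mixing ones. For maps that contract uniformly up to a bounded perturbation, and under a different minorization condition, Lovas, R\'asonyi and Truquet \cite{LRT} improved the second rate to $e^{-cn/(\log n\log\log n)}$. Hafouta \cite{H} proved quenched exponential rates under a random Doeblin condition and a form of $\psi$-mixing.

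Conditions on expectations of long products are hard to check, and long-term contractivity does not follow from $\alpha$-mixing \cite[Appendix B]{L}. On the other hand, Truquet \cite{T} showed that in a stationary ergodic environment a unique stationary solution exists as soon as $\E\log\ga(Y_0)<0$ and the coefficients have logarithmic moments. He noted that his assumptions gave no rate of convergence.

We determine the worst-case rate under these logarithmic assumptions. Theorem \ref{thm:main} gives an upper bound in terms of the mixing coefficients and the one-dimensional tails. Theorem \ref{thm:opt} shows that it is attained, whatever these data are. For example, if $\E\log\ga(Y_0)<0$ and both coefficients have a moment of some positive order, then the mixing rates $n^{-a}$ and $e^{-n}$ become exactly $n^{-a}\log^{a+1}n$ and $e^{-c\sqrt n}$. Under the hypotheses of \cite{LT}, the same proof gives a bound which implies the main theorem of that paper and does not involve its remainder term.

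Our coupling estimate combines drift and minorization in one functional, in the spirit of Hairer and Mattingly \cite{HM}. The deviation estimate uses the recursive removal of gaps of Merlev\`ede, Peligrad and Rio \cite{MPR1,MPR2}, but the gaps are placed according to the observed configuration. We also use a covariance argument of the kind behind Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Rio}. The lower bound rests on a signed measure which turns out to be positive, as in Shearer's construction \cite{Sh} (see also \cite{HL}).

Section \ref{sec:main} contains the results, and Sections \ref{sec:eco} and \ref{sec:sgld} the applications. The upper bounds are proved in Appendix \ref{ap:up} and the lower bounds in Appendix \ref{ap:low}.

\bigskip\noindent
{\bf Notations and conventions.} Intervals of time are intervals of integers, and $|J|$ is the cardinality of $J$. We put $\F_J=\sigma(Y_t:t\in J)$, $x_+=\max(x,0)$ and $\log^+x=(\log x)_+$. The letters $c,C$ denote positive constants which do not depend on time and may change from line to line.

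\section{Main results}\label{sec:main}

Let $\X,\Y$ be Polish spaces and $Q(y,x,\cdot)$ a probability kernel from $\Y\times\X$ to $\X$. We realize the MCRE as
\[
X_{t+1}=f(X_t,Y_t,\eps_{t+1}),\qquad t\ge0,
\]
where the $\eps_t$ are i.i.d., $f(x,y,\eps_1)$ has law $Q(y,x,\cdot)$, and $X_0$, $Y$, $(\eps_t)$ are independent. Stationary environments are indexed by $\Z$. Let $Z^x_{s,t}$, $t\ge s$, be the solution of the same recursion started from $x$ at time $s$. As in \cite{LT}, we fix $x_0\in\X$ and put
\[
b(n)=\sup_{j\ge0}\P\big(Z^{X_j}_{j,j+n}\ne Z^{x_0}_{j,j+n}\big).
\]
For a process $U$, the coefficient $\alpha^U(n)$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over all $j$, all $A\in\sigma(U_t:t\le j)$ and all $B\in\sigma(U_t:t\ge j+n)$. We shall use that the coefficient of a countable family of independent processes is at most the sum of their coefficients \cite[Theorem 5.1(a)]{B}.

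\subsection{Transition of mixing properties}

Throughout, $Q$ satisfies the drift condition
\[
\int V(z)\,Q(y,x,\mathrm dz)\le\ga(y)V(x)+K(y)
\]
with measurable $V\ge0$, $\ga\ge0$ and $K\ge1$, and $\E V(X_0)<\infty$. For every $R>0$ it also satisfies the minorization condition
\[
Q(y,x,\cdot)\ge(1-\beta(R,y))\,\kappa_R(y,\cdot)\quad\text{whenever }V(x)\le R,
\]
where $\kappa_R$ is a probability kernel and $\beta(R,\cdot)$ is measurable with values in $[0,1)$. Write $\ga_t=\ga(Y_t)$ and $K_t=K(Y_t)$.

\begin{assumption}\label{as}
The environment is $\alpha$-mixing, and the following hold.
\begin{itemize}
\item[\bf B1] For some $p\ge1$ and $\delta\in(0,1/2]$, $\ \sup_t\E\log(\delta+\ga_t\cdots\ga_{t+p-1})\le-\delta$.
\item[\bf B2] The families $(\log^+\ga_t)_t$ and $(\log K_t)_t$ are uniformly integrable.
\item[\bf B3] For every $R>0$, $\ \sup_t\P(\beta(R,Y_t)>\bar\beta)\to0$ as $\bar\beta\uparrow1$.
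\end{itemize}
\end{assumption}

\paragraph{Note.} For a stationary environment, B1--B3 say exactly that $\E[\log^+\ga_0+\log K_0]<\infty$ and $\E\log\ga_0<0$. These are the conditions of \cite{T}. Condition B3 is condition A2 of \cite{LT}.

\begin{definition}
A \emph{profile} consists of a non-increasing sequence $\alpha(m)\to0$ and two non-decreasing sequences $q(s),k(s)\in[1,\infty)$, indexed by the positive integers. The model \emph{has profile} $(\alpha,q,k)$ if $\alpha^Y\le\alpha$ and, for all $t$ and $s$,
\[
\E(\log\ga_t-q(s))_+\le e^{-s},\qquad \E(\log K_t-k(s))_+\le e^{-s}.
\]
\end{definition}

Under Assumption \ref{as} the model always has a profile. Given a profile, let
\[
g(s)=\min\{m\ge1:\ q(s)\alpha(m)\le e^{-s}\},
\]
and for integers $h\ge1$ let
\begin{equation}\label{Lambda}
\Lambda(h)=\max_{1\le s\le h}\Big\{\frac{k(s)+q(s)g(s)}{s}+\big(q(s)\wedge e^s\big)\sum_{r=s}^h\frac{g(r)}{r^2}\Big\}.
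\end{equation}
Put $N(h)=h\Lambda(h)$ and $N(0)=0$. This will be the time needed to couple with error $e^{-h}$. The corresponding rates are
\[
\Phi(x)=\exp\big(-\max\{h\ge0:N(h)\le x\}\big),\qquad \Phi^+(x)=\sum_{i\ge0}\Phi(2^ix).
\]
Note that $e^{-x}\le\Phi(x)$, that $\Phi$ decreases to $0$, and that $\alpha^Y(n)\le\Phi(n)$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as} holds and that the model has profile $(\alpha,q,k)$. Then $f$ can be chosen so that, for all $n\ge1$,
\[
b(n)+\alpha^{X,Y}(n)\le
\begin{cases}C\,\Phi(cn)&\text{if $Y$ is stationary,}\\ C\,\Phi^+(cn)&\text{in general.}\end{cases}
\]
\end{theorem}

Neither bound can be improved for any profile.

\begin{theorem}\label{thm:opt}
There are a kernel $Q$ and absolute constants $c,C$ with the following property. For every profile there are two environments for which Assumption \ref{as} holds and the model has that profile, and such that, for every choice of $f$ and all $n\ge1$:
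\begin{enumerate}
\item the first is stationary, and $\min\{b(n),\alpha^X(n)\}\ge c\,\Phi(Cn)$;
\item for the second, $\min\{b(n),\alpha^X(n)\}\ge c\min\{1,\Phi^+(Cn)\}$.
\end{enumerate}
The bound in 1 also holds for the mixing coefficients of the stationary solution.
\end{theorem}

\paragraph{Notes}
\begin{enumerate}
\item Suppose that $k(s)=O(s)$, which holds if $K_t$ has a bounded moment of some positive order. Evaluating \eqref{Lambda} gives the following orders for $\Phi$, and also for $\Phi^+$. Here $\theta,\nu>0$, with $\nu>1$ in the last row.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
bounded quantity & order of $q(s)$ & $\alpha(m)=m^{-a}$ & $\alpha(m)=\exp(-m^{a})$\\\hline
$\ga_t$ & $1$ & $n^{-a}$ & $\exp(-cn^{a\wedge1})$ if $a\ne1$\\
 & & & $\exp(-cn/\log n)$ if $a=1$\\\hline
$\E\ga_t^\theta$ & $s$ & $n^{-a}(\log n)^{a+1}$ & $\exp(-cn^{a/(a+1)})$\\\hline
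$\E\exp(\theta(\log^+\ga_t)^\nu)$ & $s^{1/\nu}$ & $n^{-a}(\log n)^{(a+1)/\nu}$ & $\exp\big(-cn^{1\wedge\frac{a\nu}{a+\nu}}\big)$\\\hline
$\E(\log^+\ga_t)^\nu$ & $e^{s/(\nu-1)}$ & $n^{-a(\nu-1)/(a+\nu)}$ & $n^{1-\nu}(\log n)^{(\nu-1)/a}$
\end{tabular}
\end{center}
In particular no logarithm is lost on the critical line $1/a+1/\nu=1$ of the third row.
\item The rate $\Phi$ is geometric if and only if $\Lambda$ is bounded. Hence a profile guarantees geometric mixing of $(X,Y)$ if and only if
\[
\sup_{s\ge1}\Big\{\frac{k(s)}s+q(s)\sum_{r\ge s}\frac{g(r)}{r^2}\Big\}<\infty .
\]
\item In a stationary environment, mixing is always inherited. Without stationarity, a profile guarantees that $(X,Y)$ is mixing if and only if $\sum_i\Phi(2^i)<\infty$.
\item Optimality refers to the worst case among models with a given profile. We do not identify the best constants $c,C$.
\end{enumerate}

\subsection{Forward coupling with the stationary solution}

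\begin{theorem}\label{thm:stat}
In the stationary case of Theorem \ref{thm:main}, the recursion has a solution $(X^*_t)_{t\in\Z}$ such that $(X^*,Y)$ is stationary. The time $\tau$ from which $X_t=X_t^*$ satisfies
\[
\P(\tau>n)+\alpha^{X^*,Y}(n)\le C\,\Phi(cn).
\]
In particular the law of $X_n$ converges in total variation at this rate.
\end{theorem}

The law of the stationary solution is unique by \cite[Theorem 1]{T}.

\subsection{Ramifications}

For an interval $J=[s,t)$, put
\[
\Gamma(J)=\ga_s\cdots\ga_{t-1},\qquad B(J)=\sum_{u\in J}K_u\ga_{u+1}\cdots\ga_{t-1},\qquad W(J)=\Gamma(J)+B(J)\ge1 .
\]
Condition A1 of \cite{LT} asks that $r_0=\sum_{\ell\ge0}d_\ell<\infty$, where $d_0=\sup_t\E[K_t+\ga_t]$ and $d_\ell=\sup_{t\ge-1}\E[K_t\ga_{t+1}\cdots\ga_{t+\ell}]$ with $K_{-1}=1$. As in the proofs there, we take $K\ge1$. Then A1 implies B2. It implies B1 with $\delta=1/4$, by Jensen's inequality, as soon as $d_p\le1/4$. It also gives $\E W(J)\le2r_0$. The next result shows that any such moment bound makes the tails irrelevant.

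\begin{theorem}\label{thm:A1}
Suppose that Assumption \ref{as} holds and that $\sup_J\E W(J)^\theta<\infty$ for some $\theta\in(0,1]$. Let $\Phi_0$ be the rate associated with $\alpha=\alpha^Y$, $q(s)=1$ and $k(s)=s$. Then $f$ can be chosen so that $b(n)+\alpha^{X,Y}(n)\le C\Phi_0(cn)$, whether or not $Y$ is stationary.
\end{theorem}

\paragraph{Note.} For this profile $N(h)\le4hg(h)$. Taking for $h$ the integer part of $\min\{-\log\alpha^Y(m),\,x/(4m)\}$, we get
\[
\Phi_0(x)\le e\inf_{m\ge1}\big\{e^{-x/(4m)}+\alpha^Y(m)\big\}.
\]
So Theorem \ref{thm:A1} implies the bound $C\inf_{1\le i\le m\le n}\{r_i+\kappa^{n/m}+\alpha^Y(m+1-i)\}$ of \cite[Theorem 2.8]{LT}, even without the term $r_i=\sum_{\ell\ge i}d_\ell$. The rates it gives are those in the first row of the table.

\section{Applications in Econometrics}\label{sec:eco}

Consider the location-scale model $X_t=r(Y_{t-1},X_{t-1})+\eps_t\sigma(Y_{t-1},X_{t-1})$, where $\E\eps_0^2=1$ and $|r(y,x)|+\sigma(y,x)\le\ga(y)|x|+K(y)$. Let $Y$ be stationary with $\alpha^Y(n)=O(n^{-a})$, $a>0$. Suppose that the density of $\eps_0$ and each function $\sigma(y,\cdot)$ are bounded away from zero on compact sets. The drift and minorization conditions then hold with $V(x)=|x|$.

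Proposition 3.1 of \cite{LT} treats $\ga\le1$ with a moment condition on $K$. It loses a logarithmic factor if $\sup\ga<1$, and a power of $n$ otherwise. Suppose only that $\ga$ is bounded, $\E\log\ga_0<0$ and $\E(\log K_0)^{a+1}<\infty$. Then $q$ is bounded and $k(s)=O(e^{s/a})$, so Theorem \ref{thm:main} gives $\alpha^{X,Y}(n)=O(n^{-a})$. Unbounded coefficients $\ga$ are covered by the other rows of the table.

\section{Stochastic gradient Langevin algorithm}\label{sec:sgld}

Let $X_{n+1}=X_n-\lambda H(X_n,Y_n)+\sqrt{2\lambda/\beta}\,\eps_{n+1}$ in $\mathbb R^d$, with standard Gaussian noise and deterministic $X_0$. Suppose that
\[
\langle x,H(x,y)\rangle\ge\Delta(y)\|x\|^2-u(y),\qquad \|H(x,y)\|\le L(\|x\|+v(y)+1),
\]
where $\sup_n\E[v(Y_n)^{2\theta}+|u(Y_n)|^\theta]<\infty$ for some $\theta>0$. Let $0<\lambda<2\inf_n\E\Delta(Y_n)/(3L^2)$. Theorem 4.4 of \cite{LT} needs, in addition, a Hoeffding inequality, or $\phi$-mixing with bounded $\Delta$, or $\psi$-mixing, or $\inf\Delta>0$. None of these is needed here.

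\begin{proposition}
If $\alpha^Y(n)=O(n^{-a})$ with $a>0$, then $\alpha^{X,Y}(n)=O(n^{-a}\log^{a+1}n)$. If $Y$ is geometrically $\alpha$-mixing, then $\alpha^{X,Y}(n)=O(e^{-c\sqrt n})$. If $\Delta$ is bounded below, possibly by a negative constant, these rates improve to $O(n^{-a})$ and $O(e^{-cn/\log n})$.
\end{proposition}

\begin{proof}
By Lemma 4.2 of \cite{LT} and the proof of Theorem 4.4 there, the minorization condition and B3 hold. The drift condition holds with $V(x)=\|x\|^2$, $\ga=1-2\lambda\Delta+3L^2\lambda^2>0$ and $K=C(1+v^2+|u|)$. Since $\sup_n\E\ga_n<1$, Jensen's inequality gives B1. We may take $q(s),k(s)=O(s)$, and $q$ bounded if $\Delta$ is bounded below. Apply Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Theorems \ref{thm:main}, \ref{thm:stat} and \ref{thm:A1}}\label{ap:up}

We first bound the quenched probability of not coupling by a subadditive functional $S$ of the environment. We then prove a deviation inequality and apply it to $S$. Finally we control the state from which the coupling starts.

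\subsection{Basic lemmas and notations}

If $Y$ is not stationary, put $\ga_t=0$, $K_t=1$ and $\beta(R,Y_t)=0$ for $t<0$. This preserves all hypotheses, so time runs over $\Z$. For Theorem \ref{thm:main} let $\xi_t=\log^+\ga_t$. For Theorem \ref{thm:A1} let $\xi_t=0$, $q(s)=1$ and $k(s)=s/\theta$; this choice of $k$ changes $N$ by a bounded factor. In both cases $\E(\xi_t-q(s))_+\le e^{-s}$. We always have
\begin{equation}\label{crude}
\log W(J)\le|J|+\sum_{t\in J}\log^+\ga_t+\max_{t\in J}\log K_t .
\end{equation}

For an interval $J=[s,s+p)$, let
\[
\chi(J)=\log\big(\delta+\Gamma(J)+2B(J)/R\big),\qquad
\bar\chi(J)=\chi(J)+L\,\ind\{\beta(2R/\delta,Y_s)>1-2\eta\},
\]
where $L=\log(1/\delta)$. We have $\chi\le\log(\delta+\Gamma)+\log(1+2B/(\delta R))$. By B1, B2 and \eqref{crude} we can therefore fix $R\ge2$ with $\E\chi(J)\le-3\delta/4$ for all such $J$. By B3 we then fix $\eta\in(0,1/2)$ with $\E\bar\chi(J)\le-\delta/2$. The variables $\bar\chi(J)$ are uniformly integrable.

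Partition an interval $I$ into intervals $J$, and charge each of them either $\log W(J)$ or, if $|J|=p$, $\bar\chi(J)$. Let $S(I)$ be the smallest possible total charge. Then $S(I)$ is $\F_I$-measurable and subadditive, and $\log\Gamma(I)\le S(I)\le\log W(I)$. The weak law of large numbers holds for the $\bar\chi(J)$ over consecutive blocks, uniformly in the starting point: truncate, and bound covariances by $\alpha^Y$. Hence, with $c_1=\delta/(4p)$,
\begin{equation}\label{lln}
\sup_{|J|=\ell}\P\big(S(J)>-c_1\ell\big)\to0\qquad\text{as }\ell\to\infty,\ \ell\in p\N .
\end{equation}

We choose $f$ by the usual splitting construction (see \cite[Lemma A.1]{LT}): whenever $V(x),V(x')\le2R/\delta$, we have $f(x,y,\eps_1)=f(x',y,\eps_1)$ with probability at least $1-\beta(2R/\delta,y)$.

\begin{lemma}\label{lem:quenched}
Let $Z,Z'$ solve the recursion from time $j$ on, with $(Y,Z_j,Z'_j)$ independent of $(\eps_t)_{t>j}$. Put
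\[
a_t=\P(Z_t\ne Z'_t\mid Y),\qquad v_t=\E\big[\ind_{\{Z_t\ne Z'_t\}}(V(Z_t)+V(Z'_t))\mid Y\big].
\]
Then, with $\lambda=1+L/\eta$, we have $\ a_{j+n}\le\exp\big\{\big(\log^+v_j+S([j,j+n))\big)/\lambda\big\}$.
\end{lemma}

\begin{proof}
The sequence $a_t$ is non-increasing, and $v_{t+1}\le\ga_tv_t+2K_ta_t$. We may assume $a_{j+n}>0$ and $v_j<\infty$. Put
\[
u_t=\log^+\frac{v_t}{Ra_t},\qquad\Psi_t=\lambda\log a_t+u_t .
\]
Then $\Psi_j\le\log^+v_j$ and $\Psi_{j+n}\ge\lambda\log a_{j+n}$.

Let $J=[s,t)$ and $\Delta=\log(a_s/a_t)\ge0$. We have $v_t\le\Gamma(J)v_s+2B(J)a_s\le Ra_se^{u_s}(\Gamma(J)+2B(J)/R)$. So for every $z\ge\log(\Gamma(J)+2B(J)/R)$ we get $u_t\le(u_s+z)_++\Delta$, that is,
\[
\Psi_t-\Psi_s\le\max(z,-u_s)-L\Delta/\eta .
\]
Taking $z=\log W(J)\ge0$ gives $\Psi_t-\Psi_s\le\log W(J)$.

If $|J|=p$, take $z=\chi(J)\ge-L$. Then $\max(z,-u_s)$ equals $z$ if $u_s\ge L$, and is at most $z+L$ in any case. Suppose that $u_s<L$ and $\beta(2R/\delta,Y_s)\le1-2\eta$. By Markov's inequality, the event $\{Z_s\ne Z'_s,\ V(Z_s)+V(Z'_s)\le2R/\delta\}$ has conditional probability at least $a_s/2$. Hence $a_{s+1}\le(1-\eta)a_s$ and $\Delta\ge\eta$. In all cases, therefore, $\Psi_t-\Psi_s\le\bar\chi(J)$. Sum over an optimal partition.
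\end{proof}

\begin{lemma}\label{lem:rio}
Let $\zeta_t\ge0$ be a function of $Y_t$, with $\E\zeta_t\le m$ and $\E(\zeta_t-q(s))_+\le e^{-s}$. Then, for $x>0$,
\[
\E\Big(\sum_{t\in J}\zeta_t-x-q(s)g(s)\Big)_+\le|J|\Big(2e^{-s}+m\,\P\Big(\sum_{t\in J}\zeta_t>x\Big)\Big).
\]
\end{lemma}

\begin{proof}
Replacing $\zeta_t$ by $\zeta'_t=\zeta_t\wedge q(s)$ costs at most $|J|e^{-s}$. Let $E_t$ be the event that the sum of $\zeta'_u$ over $u\in J$, $u\le t$, exceeds $x$. Looking at the first such $t$ gives
\[
\sum_{t\in J}\zeta'_t\le x+q(s)g(s)+\sum_{t\in J}\zeta'_t\ind_{E_{t-g(s)}} .
\]
Each term of the last sum has expectation at most $m\P(\sum_J\zeta_t>x)+q(s)\alpha(g(s))$.
\end{proof}

\subsection{A deviation inequality}

\begin{lemma}\label{lem:dev}
For every $D\ge1$ there are $\epsilon,A,C>0$, depending only on $D$, with the following property. Let $h\ge1$, $\Lambda\ge\Lambda(h)$, and let $I_0$ be an interval of length $n\ge Ah\Lambda$. Suppose that each interval $J\subset I_0$ carries a weight $w_J\ge0$ and a level $s_J\in\{1,\dots,h,\infty\}$, both $\F_J$-measurable. Put $\varrho_J=w_J/|J|$ and assume:
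\begin{itemize}
\item[(a)] if $s_J=s\le h$, then
\[
w_J\le Ds\Lambda,\qquad\varrho_J\le Dq(s),\qquad\varrho_J\sum_{x\ge s}\frac{g(x\wedge h)}{x^2}\le D\Lambda;
\]
\item[(b)] for all intervals $I\subset I_0$ and all $s\le h$,
\[
\sum_{J\subset I}\E w_J\le\epsilon|I|,\qquad\sum_{J\subset I}\E\big[w_J\ind_{\{s_J>s\}}\big]\le De^{-s}|I|.
\]
\end{itemize}
Let $M(I)$ be the largest total weight of a family of disjoint subintervals of $I$. Then $\P(M(I_0)\ge n/D)\le Ce^{-h}$.
\end{lemma}

\begin{proof}
After multiplying the weights by $123D$ and enlarging $D$, it suffices to treat the threshold $123n$. By (b), the intervals of infinite level have total weight at least $n$ with probability at most $De^{-h}$. We discard them and bound $\P(M(I_0)\ge122n)$. We may assume that $h$ is large in terms of $D$. Set $A=30000D$ and $T=20n/h\ge A\Lambda$.

We use the following fact twice. Let $t$ run over a finite set $\mathcal T$. Let the events $E_t\in\F_{(-\infty,t)}$ increase with $t$, and let the events $F_t\in\F_{[t+G,\infty)}$ decrease. Splitting according to the first $t$ for which $E_t$ occurs gives
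\begin{equation}\label{glue}
\P\Big(\bigcup_tE_t\cap F_t\Big)\le\max_t\P(E_t)\,\max_t\P(F_t)+|\mathcal T|\,\alpha(G).
\end{equation}

\medskip\noindent\emph{Step 1: reduced weights.} Put
\[
\varphi_J(x)=\frac{s_J}A+\frac{\varrho_J\,g(x\wedge h)}{DT},\qquad
w_J^{(r)}=w_J\Big(1-\frac A6\sum_{x=s_J}^{2r}\frac{\varphi_J(x)}{x^2}\Big).
\]
By (a), $\sum_{x\ge s_J}\varphi_J(x)/x^2\le3/A$. So $w_J^{(r)}\in[w_J/2,w_J]$, and it is non-increasing in $r$. If $s_J\le r$, $r\ge10$ and $r'=\lfloor0.9r\rfloor$, the terms with $1.8r<x\le2r$ give
\begin{equation}\label{gain}
w_J^{(r')}-w_J^{(r)}\ge\frac{A\,w_J\varphi_J(r)}{240\,r}.
\end{equation}
Let $M_r$ be defined as $M$, but with the weights $w^{(r)}_J$. We claim that, for $r_0$ large and $\epsilon$ small in terms of $D$,
\begin{equation}\label{claim}
\P\big(M_r(I)\ge iT\big)\le r^{-4}e^{(j-i)/2}
\end{equation}
for all integers $i\ge0$, $j\ge1$ with $r=i+j\in[r_0,h]$ and all $I=[a,a')\subset I_0$ with $|I|\le jT$.

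If $i\le r/3$, the right side is at least $1$. If $i>r/3$ and $r\le10r_0$, the left side is at most $2\epsilon$ by Markov's inequality, and we choose $\epsilon$ accordingly. So let $i>r/3$ and $r>10r_0$, and assume the claim for smaller $r$.

\medskip\noindent\emph{Step 2: choice of a gap.} Let $G=g(r)+\lfloor T/(Aq(r))\rfloor$. Then $G\ge T/(Aq(r))$. Since $q(r)g(r)\le r\Lambda$, we also have $q(r)G\le2rT/A$. So disjoint intervals of level at most $r$ which all meet a given set of $2G$ consecutive sites have total weight at most
\begin{equation}\label{small}
2Dr\Lambda+2GDq(r)\le6DrT/A\le rT/100 .
\end{equation}

Outside an event of probability $Dre^{-r}$, the subintervals of $I$ with level above $r$ have total weight less than $T$. If moreover $M_r(I)\ge iT$, there are disjoint intervals $J_1,J_2,\dots$ in $I$, ordered from left to right and of levels at most $r$, whose weights $w^{(r)}$ add up to some $\Sigma\ge(i-1)T\ge0.3rT$. We index their data by $l$. Call $l$ \emph{central} if $w_1^{(r)}+\dots+w_l^{(r)}\in[0.4\Sigma,0.6\Sigma]$. By \eqref{small}, the central intervals have total weight at least $0.2\Sigma-rT/100\ge rT/20$.

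Call two of these intervals \emph{neighbours} if fewer than $2G$ sites lie between them. Let $L_l$ be the total weight of the right neighbours of $J_l$, and let $\mu_l=\min(|J_l|,2G)$. The numbers $\mu_{l'}$ of all neighbours of $J_l$ add up to at most $8G$. Using $2w_lw_{l'}\le w_l^2\mu_{l'}/\mu_l+w_{l'}^2\mu_l/\mu_{l'}$ and then (a), we obtain
\[
\sum_lw_lL_l\le4G\sum_l\frac{w_l^2}{\mu_l}\le2\sum_lw_l(w_l+2G\varrho_l)\le6DT\sum_lw_l\varphi_l(r).
\]
So some central $l$ satisfies $L_l\le120Dr^{-1}\sum_{l'}w_{l'}\varphi_{l'}(r)$. By \eqref{gain} and the choice of $A$, this is at most $\sum_{l'}(w_{l'}^{(r')}-w_{l'}^{(r)})$.

Remove the right neighbours of this $J_l$. The resulting gap contains an interval $[t,t+G)$ with $t\in G\Z$. Let $\Sigma_1$ and $\Sigma_2$ be the total weights $w^{(r')}$ of the remaining intervals to its left and to its right. Then $\Sigma_1+\Sigma_2\ge\Sigma$ by the previous paragraph. By \eqref{small}, both are at least $0.4\Sigma-rT/100\ge0.11rT$.

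\medskip\noindent\emph{Step 3: the induction.} For $r_0$ large we can thus find integers $i_1,i_2\ge r/10$ with $i_1+i_2=i-2$, $i_1T\le\Sigma_1$ and $i_2T\le\Sigma_2$. Put $j_1=\lceil(t-a)/T\rceil$, $j_2=j+1-j_1$, $r_1=i_1+j_1$ and $r_2=i_2+j_2$. Then $r_1+r_2=r-1$, so $r_1,r_2\in[r/10,r']$. The intervals $[a,t)$ and $[t+G,a')$ have lengths at most $j_1T$ and $j_2T$, and
\[
M_{r_1}([a,t))\ge i_1T,\qquad M_{r_2}([t+G,a'))\ge i_2T .
\]
There are at most $r^2$ pairs $(i_1,j_1)$, and at most $T/G+1\le2Aq(r)$ values of $t$ for each. By \eqref{glue}, the induction hypothesis and $q(r)\alpha(G)\le e^{-r}$,
\[
\P(M_r(I)\ge iT)\le r^2\Big((r/10)^{-8}e^{(j-i+3)/2}+2Ae^{-r}\Big)+Dre^{-r}.
\]
As $e^{(j-i)/2}\ge e^{-r/2}$, this gives \eqref{claim} when $r_0$ is large.

\medskip\noindent\emph{Step 4: the top scale.} Taking $j=\lceil h/20\rceil$ and $i=\lfloor0.9h\rfloor$ in \eqref{claim} gives $\P(M(I_0)\ge40n)\le e^{-h/3}$. Now let $G=g(h)+\lfloor n/(Aq(h))\rfloor$ and $I_0=[a,a')$. As in \eqref{small}, disjoint intervals meeting $2G$ consecutive sites weigh at most $6Dn/A\le n$.

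Suppose that $M(I_0)\ge x+y+n$ with $x,y>0$. Let $t$ be the first point of $a+G\N$ with $M(I_0\cap[a,t))\ge x$. An optimal family has weight less than $x$ in $[a,t-G)$, so $M([t+G,a'))\ge y$. There are at most $n/G\le Aq(h)$ possible values of $t$, and \eqref{glue} yields
\[
\P(M(I_0)\ge x+y+n)\le\P(M(I_0)\ge x)\,\P(M(I_0)\ge y)+Ae^{-h}.
\]
Two applications give $\P(M(I_0)\ge122n)\le(1+2A)e^{-h}$.
\end{proof}

\subsection{Controlling the deviation of $S$}

\begin{proposition}\label{prop:S}
There are $\ell_0,C_1\ge1$ such that, for every interval $I$ of length $n=2^i\ell_0$, the event
\[
E_I=\Big\{S(I)\le-c_1n/2,\quad\log W(I)\le C_1n,\quad\sum_{t\in I}\xi_t\le C_1n\Big\}
\]
satisfies $\P(E_I^c)\le C_1\Phi(n/C_1)$.
\end{proposition}

\begin{proof}
The constants $v>0$ and $\ell_0\in p\N$ are chosen below, in this order. Let $\mathcal D$ be the family of dyadic subintervals of $I$ of length at least $\ell_0$. Call $J\in\mathcal D$ \emph{large} if $\log W(J)>3|J|+\sum_J\xi_t$. Call it \emph{marked} if it is large, or if $|J|=\ell_0$ and $S(J)>-c_1\ell_0$. Let $M'=\sum_I(\xi_t-v)_+$, and let $M''$ be the size of the union of the marked intervals. Suppose that
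\begin{equation}\label{MM}
M'<c_1n/4,\qquad M''<c_1n/(8(v+4)).
\end{equation}
Then $I$ is not marked. The parents of the maximal marked intervals are not large. Their union $U$ is a disjoint union of some of them, and $|U|\le2M''$. The rest of $I$ consists of unmarked intervals of length $\ell_0$. By subadditivity,
\[
S(I)\le-c_1(n-|U|)+3|U|+\sum_{t\in U}\xi_t\le-c_1n+M'+2(v+4)M''\le-c_1n/2 .
\]
Also $\log W(I)\le3n+\sum_I\xi_t\le(v+4)n$. So it suffices to show that \eqref{MM} fails with probability at most $Ce^{-h}$ whenever $n\ge CN(h)$.

\medskip\noindent\emph{The variable $M'$.} Let $\Lambda=\Lambda(h)$ and $D=12+4/c_1$. Choose $v$ so that $\zeta_t=(\xi_t-v)_+$ has mean at most $\min(1,\epsilon)$, with $\epsilon$ from Lemma \ref{lem:dev}. Let $r_*$ be the largest $r\le h$ with $q(r)>e^r$, and let $\ell_*=g(r_*)$. If there is no such $r$, put $r_*=0$ and $\ell_*=1$.

Partition $I$ into intervals $J$ with $\ell_*\le|J|<2\ell_*$. Give them the weights $w_J=\sum_J\zeta_t$, and give all other intervals weight zero. Then $M(I)=M'$. Let $s_J$ be the least $s\le h$ such that
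\[
w_J\le2q(s)|J|\quad\text{and}\quad w_J\le4s\Lambda,
\]
and $s_J=\infty$ if there is none.

In (a) only the last inequality needs proof. The terms with $x\le r_*$ contribute at most $(4s\Lambda/\ell_*)\,\ell_*\,(2/s)=8\Lambda$. Those with $s'\le x\le h$, where $s'=\max(s,r_*+1)$, contribute at most $2\Lambda$, because $\varrho_J\le2q(s')=2(q(s')\wedge e^{s'})$. Those with $x>h$ contribute at most $2q(h)g(h)/h\le2\Lambda$.

For (b) we use $w\ind_{\{w>2x\}}\le2(w-x)_+$. First, $\E[w_J;\,w_J>2q(s)|J|]\le2|J|e^{-s}$. If $s\ge r_*$, then $2q(s)|J|\le4s\Lambda$ and nothing more is needed. If $s<r_*$, then
\[
\P(w_J>s\Lambda)\le\frac{2g(r_*)}{s\Lambda}\le\frac{2r_*}{s\,q(r_*)}\le\frac{2r_*e^{-r_*}}s\le2e^{-s},
\]
and Lemma \ref{lem:rio} with $x=s\Lambda$ gives $\E[w_J;\,w_J>4s\Lambda]\le8|J|e^{-s}$. So Lemma \ref{lem:dev} applies.

\medskip\noindent\emph{The variable $M''$.} There is $D_0$, independent of $\ell_0$, such that for all intervals $I'\subset I$ and all $s\ge1$,
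\begin{equation}\label{large}
\sum_{J\in\mathcal D,\ J\subset I',\ |J|>k(s)}|J|\,\P(J\text{ is large})\le D_0e^{-s}|I'| .
\end{equation}
Indeed, in the case of Theorem \ref{thm:main}, a large $J$ contains some $t$ with $\log K_t>2|J|$, by \eqref{crude}. For a given $t$, the lengths of the $J\ni t$ with $k(s)<|J|<\frac12\log K_t$ add up to at most $\log K_t\,\ind_{\{\log K_t>2k(s)\}}\le2(\log K_t-k(s))_+$. In the case of Theorem \ref{thm:A1}, \eqref{large} follows from $\P(J\text{ is large})\le Ce^{-3\theta|J|}$ and $k(s)=s/\theta$.

Give each marked $J$ the weight $|J|$, and all other intervals weight zero, so that $M(I)=M''$. Let $s_J$ be the least $s\le h$ with $|J|\le\ell_0k(s)$, or $\infty$. Take $\Lambda=\ell_0\Lambda(h)$ and $D=D_0+8(v+4)/c_1$. Then (a) follows from \eqref{Lambda}, and the second part of (b) from \eqref{large}. Since $D$ does not depend on $\ell_0$, \eqref{lln} and \eqref{large} give the first part of (b) for $\ell_0$ large. Lemma \ref{lem:dev} applies again.
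\end{proof}

\begin{lemma}\label{lem:init}
There is $C_2$ such that, for $n=2^i\ell_0$ and every interval $J$,
\[
\P(\log W(J)>C_2n)\le C\,\Phi^+(n/C_1).
\]
If $Y$ is stationary, or in the case of Theorem \ref{thm:A1}, $\Phi^+$ can be replaced by $\Phi$.
\end{lemma}

\begin{proof}
In the case of Theorem \ref{thm:A1} this is Markov's inequality. Otherwise let $J=[s,t)$, and partition $(-\infty,t)$ into intervals $I_1,I_2,\dots$, numbered from right to left. Since $K\ge1$,
\begin{equation}\label{perp}
W(J)\le\sum_{m\ge1}B(I_m)\,\Gamma(I_1)\cdots\Gamma(I_{m-1}).
\end{equation}

In general, take $m_0=\lceil4(C_1+1)/c_1\rceil$ intervals of length $n$, then $m_0$ of length $2n$, then $m_0$ of length $4n$, and so on. All the events $E_{I_m}$ occur except with probability $m_0C_1\Phi^+(n/C_1)$. When they do, the terms of \eqref{perp} with $|I_m|=n$ are at most $e^{C_1n}$. Those with $|I_m|=2^ln$, $l\ge1$, are at most $\exp(C_12^ln-c_1m_02^{l-2}n)\le\exp(-2^ln)$.

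If $Y$ is stationary, take all the $I_m$ of length $n$. Write $\Phi(n/C_1)=e^{-h}$; we may assume $h\ge1$. Then $q(h)g(h)\le n$ and $k(h)\le n$. Put $C'=C_1+3$. By \eqref{crude}, Lemma \ref{lem:rio} with $x=C_1n$, and Proposition \ref{prop:S}, the stationary sequence
\[
U_m=(C'+c_1)n\,\ind_{E_{I_m}^c}+(\log W(I_m)-C'n)_+
\]
has mean at most $Cne^{-h}$. Moreover $\log\Gamma(I_m)\le U_m-c_1n/2$ and $\log B(I_m)\le U_m+C'n$. By the maximal ergodic inequality, outside an event of probability $Ce^{-h}$ we have $U_1+\dots+U_m\le c_1mn/4$ for all $m$. The $m$th term of \eqref{perp} is then at most $\exp((C'+c_1)n-c_1mn/4)$.
\end{proof}

\subsection{End of the proof}

Write $\tilde\Phi$ for $\Phi$ or $\Phi^+$, as in Lemma \ref{lem:init}. It suffices to consider large $n$. Apply Lemma \ref{lem:quenched} with $Z_j=X_j$ and $Z'_j=x_0$. The drift condition gives $v_j\le CW([0,j))$.

Choose $n_1=2^i\ell_0\in(n/2,n]$, and let $n_2$ be the largest number of the same form with $C_2n_2\le c_1n_1/8$. Suppose that $E_{[j,j+n_1)}$ occurs and that $\log W([0,j))\le C_2n_2$. Then $a_{j+n}\le a_{j+n_1}\le\exp(-c_1n_1/(4\lambda))$. Proposition \ref{prop:S} and Lemma \ref{lem:init} therefore give $b(n)\le C\tilde\Phi(cn)$.

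Next, in an event determined by $(X_t,Y_t)_{t\ge j+2n}$, replace $X_t$ by $Z^{x_0}_{j+n,t}$. This changes the event on a set of probability at most $b(n)$. The new event depends only on $(Y_t,\eps_{t+1})_{t\ge j+n}$. Hence $\alpha^{X,Y}(2n)\le\alpha^Y(n)+b(n)$, as in \cite[Lemma 2.3]{LT}. This proves Theorems \ref{thm:main} and \ref{thm:A1}.

Finally let $Y$ be stationary. The bound on $b$ shows that $\P(Z^{x_0}_{s',t}\ne Z^{x_0}_{s,t})\le C\Phi(c(t-s))$ for $s'\le s\le t$. By the Borel--Cantelli lemma, along a sparse deterministic sequence $m\to\infty$ the variables $Z^{x_0}_{t-m,t}$ are almost surely eventually constant. Call the limit $X_t^*$. It is a function of $(Y_{u-1},\eps_u)_{u\le t}$, the same for every $t$, and $\P(X^*_t\ne Z^{x_0}_{s,t})\le C\Phi(c(t-s))$. It follows that $X^*$ solves the recursion. The previous paragraph applies to it, and $\P(\tau>n)\le\P(X_n^*\ne Z^{x_0}_{0,n})+b(n)$. This proves Theorem \ref{thm:stat}. \qed

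\section{Proof of Theorem \ref{thm:opt}}\label{ap:low}

\subsection{The model}

Let $\X=[0,\infty)\times\{-1,1\}$ and $\Y=[0,\infty)^2$. In the environment $y=(y',y'')$, the chain moves from $(x,\sigma)$ as follows. With probability $e^{-x}/2$ it is \emph{reset}: it goes to $(0,\sigma')$, where $\sigma'$ is a fresh uniform sign. Otherwise it goes to $(\max(x+y'-1,y''),\sigma)$. We start from $X_0=(0,\sigma_0)$ with a uniform sign.

The drift condition holds with $V=e^x$, $\ga=e^{y'-1}$ and $K=e^{y''}$. The minorization condition and B3 hold with $\beta(R,y)=1-1/(2\max(R,1))$. Since $\log(1/4+\ga)\le y'-0.48$, condition B1 holds with $p=1$ and $\delta=1/4$ as soon as $\E Y_t'\le1/5$ for all $t$.

Let $\pi_j(n)$ be the probability that no reset occurs at the times $j,\dots,j+n-1$. The sign $\sigma_j$ is uniform given $Y$, and $\E[\sigma_j\sigma_{j+n}]=\pi_j(n)$. For any $f$, the sign of $Z^{x_0}_{j,j+n}$ is uncorrelated with $\sigma_j$. Hence
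\begin{equation}\label{pi}
\alpha^X(n)\ge\pi_j(n)/4,\qquad b(n)\ge\pi_j(n)/2 .
\end{equation}

A \emph{$K$-pulse of height $\Theta$} at time $t$ imposes $Y''_t\ge\Theta$. A \emph{$\ga$-pulse of slope $v\ge1$ and length $\ell$} at time $t$ imposes $Y'_u\ge v+1$ for $u\in[t,t+\ell)$; for such a pulse let $\Theta$ be any number at most $\ell(v+1)$. In our environments each coordinate of $Y_t$ is the largest value imposed on it, or $0$.

After either kind of pulse, and as long as there is no reset, the first coordinate of $X_{t+i}$ is at least $\min(i,\Theta-i)$. We say that the pulse \emph{protects} $[t,t+\Theta]$. We have $1-x/2\ge e^{-x}$ on $[0,1]$, and $\sum_{0\le i\le\Theta}e^{-\min(i,\Theta-i)}\le4$. Therefore:
\begin{equation}\label{protect}
\begin{minipage}{0.85\textwidth}
if $[j,j+n)$ is protected by $m$ pulses starting at non-negative times, then, given $Y$, it contains no reset with probability at least $e^{-4m}$.
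\end{minipage}
\end{equation}

We shall also use two simple facts. If $m<g(r)$, then $e^{-r}/q(r)<\alpha(m)$. If the joint law of a past and a future is within $\epsilon$ of a product law, uniformly over events, then their mixing coefficient is at most $3\epsilon$.

\subsection{Weakly dependent processes with long runs}

Independent pulses account for the first term of \eqref{Lambda}. The second term needs another construction. Fix an integer $s\ge1$ and $\mu\in\{1,2,4,\dots\}$. Put $u(s-1)=0$, $\rho_{s-1}=0$, and for $r\ge s$,
\[
u(r)=\Big\lfloor\frac{g(r)}{100\mu}\Big\rfloor,\qquad\rho_r=\sum_{x=s}^r\frac{u(x)-u(x-1)}x .
\]
Call $r\ge s$ \emph{admissible} if $\rho_r\le8$ and $q(x)\le e^x$ for all $x\in[s,r]$. Call it \emph{active} if moreover $u(r)>u(r-1)$; then $1\le u(r)\le r\rho_r\le8r$. We keep only the pairs $(s,\mu)$ for which some $r$ is active.

For active $r$, a \emph{tile of level $r$} is an interval of any length $\ell\le\lceil r\rho_r\rceil$. It is cut into $\max(1,\lfloor\ell/(6u(r))\rfloor)$ consecutive blocks, all but the last of length $6u(r)$. Every block is shorter than $12u(r)$. If there are several blocks, each has length at least $6u(r)$. The tile carries the signed measure
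\[
2e^{-100r}\bigotimes_{\text{blocks}}\big(\delta_{1\cdots1}-\delta_{0\cdots0}\big)\quad\text{on }\{0,1\}^\ell .
\]
A \emph{blank} is a single site carrying $\delta_0$. Let $\nu_n$ be the sum, over all partitions of $\{1,\dots,n\}$ into blanks and tiles, of the products of their measures. The sum converges absolutely. Since tiles have total mass zero, $\nu_n$ has total mass one.

\begin{lemma}\label{lem:pos}
The measure $\nu_n$ is a probability measure. If $r$ is admissible and $\rho_r>0$, then $\nu_n(1\cdots1)\ge\exp(-100(n+u(r))/\rho_r)$.
\end{lemma}

\begin{proof}
We first show, for such $r$, that
\begin{equation}\label{tiling}
\text{an interval of length $x$ can be partitioned into tiles with sum of levels at most }\frac{x+u(r)}{\rho_r}.
\end{equation}
We use induction on $r$, and may assume that $r$ is active. Take as many tiles of level $r$ and length $\lceil r\rho_r\rceil$ as possible. Each has level at most its length divided by $\rho_r$. Suppose that a length $y\ge1$ remains, and note that $r\rho_r=r\rho_{r-1}+u(r)-u(r-1)$. If $y+u(r-1)\ge r\rho_{r-1}$, then $r\le(y+u(r))/\rho_r$, and we use one more tile of level $r$. Otherwise $z=(y+u(r-1))/\rho_{r-1}<r$. Then $z\rho_r\le y+u(r)$, and we use the induction hypothesis. This proves \eqref{tiling}.

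Fix $\omega\in\{0,1\}^{\N}$ and put $w_n=\nu_n(\omega_1\cdots\omega_n)$, $w_0=1$. Call \emph{good} a blank at which $\omega=0$, or a tile on which $\omega\equiv1$. Give a good blank the \emph{price} $1$, and a good tile of level $r$ the price $100r$. Each good piece gives $\omega$ a mass of at least $2e^{-\text{price}}$.

Splitting off the last piece writes $w_n$ as a sum of terms of the form (mass of the piece)$\,\times\,w_{n-\ell}$. At least one of the pieces is good. Let $G_n$ be the largest term coming from a good piece. We prove by induction that $w_n\ge G_n/2>0$. By the induction hypothesis, if $(n-\ell,n]$ can be partitioned into good pieces of total price $P$, then
\begin{equation}\label{price}
w_{n-\ell}\le e^PG_n .
\end{equation}

Consider a non-zero term from a tile that is not good, of level $r$ and length $\ell=\lceil r\rho_r\rceil-i$. Its absolute value is $2e^{-100r}w_{n-\ell}$. If $\omega\equiv0$ on the tile, \eqref{price} holds with $P=8r$. Otherwise $\omega$ vanishes on $z\ge1$ blocks, of total length $Z\ge6zu(r)$, and the other blocks form at most $2z$ runs of ones. We have $1+2zu(r)\le Z/2$ and $\rho_r\le8$. So, by \eqref{tiling}, \eqref{price} holds with
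\[
P\le Z+\frac{100}{\rho_r}\big(\ell-Z+2zu(r)\big)\le100r+Z-\frac{100}8\Big(i+\frac Z2\Big)\le100r-i-6u(r).
\]
Distinct active levels have distinct values of $u(r)$. Hence the terms that are not good have total absolute value at most
\[
G_n\Big(\sum_{r\ge1}16r\,e^{-92r}+2\sum_{i\ge0}\sum_{u\ge1}e^{-i-6u}\Big)\le G_n/2 .
\]
This closes the induction. It also gives $w_n\ge e^{-P}$ whenever $\{1,\dots,n\}$ has a good partition of price $P$. The lower bound now follows from \eqref{tiling}.
\end{proof}

We turn $\nu_n$ into a stationary $\{0,1\}$-valued process $U=U^{s,\mu}$. Mark the points of $\Z$ independently with probability $1/(2\mu)$. A \emph{cell} is an interval $[t,t')$ between consecutive marks. It is \emph{regular} if its length lies in $[\mu,2\mu]$. A geometric length is regular with probability at least $1/6$, and irregular with probability at least $1/4$. For each maximal string of $n$ regular cells, draw independently a word from $\nu_n$, and let $U$ take on each cell the value of its letter. On irregular cells let $U=0$.

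\begin{lemma}\label{lem:U}
We have
\[
\P(U_t=1)\le\sum_{r\text{ active}}e^{-50r},\qquad\alpha^U(m)\le3\sum_{r\text{ active},\ g(r)>m}e^{-50r}.
\]
For $x\ge1$, with probability at least $6^{-x}\nu_x(1\cdots1)/32$, a run of at least $x\mu$ ones starts in a given interval of length $\mu$.
\end{lemma}

\begin{proof}
Let $t_0=\lfloor m/2\rfloor$. Define $U'$ like $U$, but declare the cell containing $t_0$ irregular. Then $U'_{t_0}=0$. The process $(U'_t)_{t\le0}$ uses only the marks up to $t_0$, and $(U'_t)_{t\ge m}$ only the later ones, so the two are independent.

Given the marks, the laws of $U$ and $U'$ differ by a sum over the tiles containing that cell. Each term is the measure of the tile multiplied by probability measures, by Lemma \ref{lem:pos}. The tiles of level $r$ contribute a total variation of at most $(8r)^22^{8r+1}e^{-100r}\le e^{-50r}$. This gives the first bound.

A block of level $r$ covers fewer than $24u(r)\mu\le g(r)/4$ points of $\Z$, and $g(r)\ge100$. So if $g(r)\le m$, the block containing $t_0$ lies inside $(0,m)$. The term then vanishes when the coordinates in $(0,m)$ are integrated out. This gives the second bound.

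For the last claim, ask that $t$ is a mark, that the cell before it is irregular, that it is followed by exactly $x$ regular cells, and that these receive the word $1\cdots1$. This has probability at least $6^{-x}\nu_x(1\cdots1)/(32\mu)$. These events are disjoint for $\mu$ consecutive values of $t$.
\end{proof}

\subsection{The stationary environment}

We superpose the following independent components, for all $s\ge1$:
\begin{itemize}
\item $K$-pulses of height $k(s)$, started independently at each time with probability $e^{-s}/(20k(s))$;
\item $\ga$-pulses of slope $q(s)$ and length $g(s)$, started independently at each time with probability $e^{-s}/(20q(s)g(s))$;
\item the processes $U^{s,\mu}$, whose runs of ones act as $\ga$-pulses of slope $q(s)$.
\end{itemize}

\noindent\emph{The profile.} Given $s$, a level $r$ is active for at most $5r$ values of $\mu$, because $1\le u(r)\le8r$. If it is active, then $s\le r$ and $q(s)\le q(r)\le e^r$. By Lemma \ref{lem:U}, a given time is therefore covered by a pulse of index $s$ in the second or third family with probability at most $e^{-s}/(10q(s))$. It follows that $Y$ is well defined, that $\E Y'_t\le1/5$, and that $\E(\log\ga_t-q(r))_+\le\sum_{s>r}e^{-s}/10\le e^{-r}$. The bound for $K$ is obtained in the same way.

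The $K$-pulses are independent in time. In the second family, deleting the pulses that cover both $0$ and $m$ makes past and future independent. So this family contributes at most $\sum_{s:\,g(s)>m}3e^{-s}/(20q(s))\le\alpha(m)/2$ to $\alpha^Y(m)$. If $r$ is active and $g(r)>m$, then $e^{-2r}<\alpha(m)$. So the third family contributes at most $15\alpha(m)\sum_rr^2e^{-48r}\le\alpha(m)/2$. The model thus has the required profile.

\medskip
Fix $h\ge1$. In what follows $j$ is large enough for the pulses considered to start at non-negative times.

\medskip\noindent\emph{Independent pulses.} Let $s\le h$, let $\Theta$ be $k(s)$ or $q(s)g(s)$, and put $w=\lceil\Theta/2\rceil$. An interval of length $w$ contains the start of a corresponding pulse with probability at least $e^{-s}/80$. Such a start in $(t-w,t]$ protects $[t,t+w)$. By \eqref{protect}, $\pi_j(mw)\ge e^{-(s+9)m}$. Take $m=\max(1,\lfloor h/(10s)\rfloor)\ge h/(20s)$. With $\Lambda_1=\max_{s\le h}(k(s)+q(s)g(s))/s$, we obtain
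\begin{equation}\label{low1}
\pi_j(n)\ge e^{-h-9}\qquad\text{for }n\le h\Lambda_1/80 .
\end{equation}

\noindent\emph{Long runs.} Let $h'=\lfloor h/500\rfloor$ and $s\le h'$, and put $\Sigma_s=\sum_{r\ge s}g(r\wedge h')/r^2$. Suppose that $q(r)\le e^r$ for all $r\in[s,h']$ and that $s\Sigma_s\ge400$. Let $\mu\ge1$ be the least power of two with $\mu\ge\Sigma_s/800$. Then $\mu\le s\Sigma_s/400$. Summation by parts gives $\rho:=\rho_{h'}=\sum_{r\ge s}u(r\wedge h')/(r(r+1))$, so
\[
\frac{\Sigma_s}{400\mu}\le\frac{\Sigma_s}{200\mu}-\frac1s\le\rho\le\frac{\Sigma_s}{100\mu}\le8 .
\]
Thus $h'$ is admissible and $h'\rho\ge u(h')\ge1$. Take $x=\lceil h'\rho\rceil+1\le9h'$. Then $x+u(h')\le4h'\rho$, and Lemma \ref{lem:pos} gives $\nu_x(1\cdots1)\ge e^{-400h'}$. A run of $x\mu$ ones starting in $(j-\mu,j]$ protects $[j,j+h'\rho\mu q(s)]$. By Lemma \ref{lem:U} and \eqref{protect},
\begin{equation}\label{low2}
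\pi_j(n)\ge e^{-500h'}\ge e^{-h}\qquad\text{for }n\le h'q(s)\Sigma_s/400 .
\end{equation}

\noindent\emph{Conclusion.} Let $s$ attain the maximum in \eqref{Lambda}. Let $r_*$ be the largest $r\le h'$ with $q(r)>e^r$, or $0$ if there is none. In $(q(s)\wedge e^s)\sum_{r=s}^hg(r)/r^2$, the terms with $r>h'$ contribute at most $1000\Lambda_1$. Those with $r\le r_*$, if any, contribute at most $2e^sg(r_*)/s\le2e^{r_*}g(r_*)/r_*\le2\Lambda_1$. The remaining ones, if any, contribute at most $q(s')\Sigma_{s'}$, where $s'=\max(s,r_*+1)$.

If $\Lambda(h)\le3000\Lambda_1$, we use \eqref{low1}. Otherwise $q(s')\Sigma_{s'}\ge\Lambda(h)/2>400q(s')/s'$, so \eqref{low2} applies to $s'$, and $h'\ge h/1000$. In both cases $\pi_j(n)\ge e^{-h-9}$ for $n\le N(h)/10^6$. Taking the least $h$ with $N(h)>10^6n$, we get
\begin{equation}\label{low}
\pi_j(n)\ge e^{-10}\,\Phi(10^6n)\qquad\text{for all large }j.
\end{equation}
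By \eqref{pi} this proves part 1. The bound passes to the stationary solution, because by Theorem \ref{thm:stat} the law of $(X_j,X_{j+n})$ converges in total variation to that of $(X_0^*,X_n^*)$.

\subsection{The non-stationary environment}

We concatenate countably many independent finite stretches, each having the given profile and satisfying $\E Y'_t\le1/5$. The concatenation then has the same properties. We first include arbitrarily long stretches of the stationary environment, so that $\sup_j\pi_j(n)\ge e^{-10}\Phi(10^6n)$.

Fix $n$. Put $x_i=8^in$, and let $h_i$ be the least $h$ with $N(h)>10^6x_i$. Let $\mathcal I=\{i:h_{i+1}=h_i\}$. The $h_i$ with $i\notin\mathcal I$ are distinct, so
\begin{equation}\label{split}
\Phi^+(10^6n)\le3\sum_ie^{1-h_i}\le6\,\Phi(10^6n)+3e\sum_{i\in\mathcal I}e^{-h_i}.
\end{equation}
By \eqref{Lambda}, $N(h)\le2N(h-1)+2(k(h)+q(h)g(h))$. Hence $\max\{k(h_i),q(h_i)g(h_i)\}\ge9x_i$ for $i\in\mathcal I$.

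For each $n$ and each finite subset of $\mathcal I$ we add a stretch ending at some time $j+n$. It contains the disjoint windows $[j-8x_i,j-x_i)$, for $i$ in that subset, and they are filled independently. In the window with $x=x_i$ and $h=h_i$, pulses start independently at each of the first $x$ sites, as follows.
\begin{itemize}
\item If $k(h)\ge9x$, we use $K$-pulses of height $9x$, with probability $e^{-h}/(180x)$.
\item Otherwise we use $\ga$-pulses of slope $v=\min(q(h),9x)$ and length $\ell=\lceil9x/(v+1)\rceil$, with probability $e^{-h}/(20v\ell)$.
\end{itemize}
In the second case $\ell\le5x$, so the pulses stay inside their window. Also $\ell\le g(h)$, $v\ell\le18x$, and $v=q(h)$ unless $\ell=1$. A given time is covered with probability at most $e^{-h}/(20v)$. The profile and the bound on $\E Y'_t$ are therefore checked as for the stationary pulses.

Each of these pulses protects $[j,j+n)$, and the expected number of pulses in window $i$ is at least $e^{-h_i}/360$. By \eqref{protect}, letting the finite subset increase to $\mathcal I$,
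\[
\sup_j\pi_j(n)\ge e^{-4}\Big(1-\exp\Big(-\frac1{360}\sum_{i\in\mathcal I}e^{-h_i}\Big)\Big).
\]
Together with \eqref{split} and \eqref{pi}, this proves part 2. \qed

\end{document}
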